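\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{te}{Theorem}[section]
\newtheorem{pr}[te]{Proposition}
\newtheorem{lem}[te]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[te]{Definition}
\newtheorem{rem}[te]{Remark}

\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\GFS}{\mathcal{GFS}}
\newcommand{\GEXT}{\mathcal{GEXT}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\wt}{\widetilde}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\backslash}
\numberwithin{equation}{section}

\begin{document}

\title[Double cosets, presentations, and polygroup extensions]
{Double cosets, group presentations, and polygroup extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Basarab and M\"uller classified the group extensions of a polygroup by a group, and deduced a presentation for any group acting transitively on a set. We give short, self-contained proofs of both theorems in their original generality. The presentation is obtained directly, by writing down the inverse of the natural map from the presented group. The classification then needs only one identity, which shows at once that a certain product is well defined and associative, and one computation with a change of double coset representatives.
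\end{abstract}

\maketitle

\section*{Introduction}

Since Schreier's work \cite{Schreier} of 1926 it has been known how to rebuild a group from a normal subgroup $H$: one chooses coset representatives, and records how they conjugate $H$ and how they multiply. When $H$ is the stabiliser of a point, and no longer normal, the usual way of recovering the group is geometric. One lets it act on a simply connected complex and reads off a presentation; cf.\ Brown \cite{Brown}, and the introduction of Ivanov \cite{Ivanov} for the history, including the contributions of Koszul and Armstrong.

Basarab and M\"uller \cite{BM} join these two lines by means of double cosets. Their Theorem~2.1, on which the explicit presentations of linear, Zassenhaus, and Mathieu groups in \cite{BM} rest, presents a group $G$ in terms of a subgroup $H$ and the polygroup $E=H\bs G/H$. Their Theorem~8.12 classifies all groups $G$ with given $H$ and $E$. The first result is reached at the end of the proof of the second. On the way one needs an abstract model for $G$, formulae for the normal form of a product in this model, a presentation of the model as a quotient of an HNN-extension, and a further calculation to discard redundant relations \cite[\S\S8.2--8.6]{BM}. A second route, through Basarab's theory \cite{Ba} of group actions on groupoids, is indicated in the introduction of \cite{BM}.

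We reprove the two results, as Theorems~\ref{Thm:Pres} and~\ref{Thm:Ext} below, independently of each other and without using any result of \cite{BM}. There are three simplifications.

(i) For the presentation no model is needed. The relations of the first type say that an obvious map from $G$ to the presented group is well defined, and those of the second type say that it is multiplicative. The reduced list of relations costs nothing extra, since it already forces this map to respect inverses.

(ii) For the classification, we first multiply triples in $H\times E\times H$, before passing to equivalence classes. The main axiom for a factor system then becomes the associative law, and the special case with trivial middle factor says that the product is well defined on classes.

(iii) The conditions defining a morphism of factor systems are the formulae for a change of representatives inside a single group. The induced map of groups is therefore an isomorphism by construction, and fullness of the classifying functor follows from the same formulae.

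The theorems and the definitions are those of \cite{BM}, and the methods have classical models. Carrying a normal form over to an abstractly presented group is an old device; for Bruhat double cosets it is used by Steinberg \cite[\S6]{Steinberg}, and relations of the first type underlie Linton's double coset enumeration \cite{Linton}. Theorem~\ref{Thm:Pres} is also close to what Brown's theorem gives for the simplex spanned by $G/H$, the two types of relations coming from edges and triangles. That approach passes through Bass--Serre theory \cite{Brown} or through the construction of a covering graph \cite{Ivanov}; ours needs neither. Point (iii) follows Schreier's treatment of equivalent factor systems. Analogues of Schreier's theory for a non-normal subgroup, based on one-sided cosets, are due to Agore and Militaru \cite{AM} and to Dalalyan \cite{Dal}, who likewise obtains his equivalence relation by changing the transversal.

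\medskip
\textit{Contents}
\begin{enumerate}
\item[\S1.] Polygroups and double cosets.
\item[\S2.] Presentations from transitive actions.
\item[\S3.] The extension problem for polygroups.
\end{enumerate}

\section{Polygroups and double cosets}

\subsection{Polygroups}
\label{Subsec:Poly}
A \emph{polygroup} \cite{Comer} is a set $E$ with an associative operation $\circ$, whose values are non-empty subsets of $E$, together with an element $e$ and a map $f\mapsto\bar f$, such that $e\circ f=\{f\}=f\circ e$ and
\[
k\in f\circ f'\iff f\in k\circ\overline{f'}\iff f'\in\bar f\circ k .
\]
The element $e$ is determined by $\circ$, and $\bar f$ is the only $f'$ with $e\in f\circ f'$. Hence an \emph{isomorphism}, that is, a bijection preserving $\circ$, also preserves $e$ and the involution $f\mapsto \bar f$. An \emph{orientation} is a subset $E_+\subseteq E$ containing exactly one element of each set $\{f,\bar f\}$.

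If $H$ is a subgroup of $G$, the double cosets $C(g)=HgH$ form a polygroup $H\bs G/H$, in which
\[
C(g)\circ C(g')=\{C(ghg'):h\in H\},\qquad e=H,\qquad \overline{C(g)}=C(g^{-1}).
\]

\subsection{Normalised sections}
Let $H\le G$ and $E=H\bs G/H$. A section $\si:E\to G$ of $C$ is called \emph{normalised} if $\si(e)=1$, $\si(\bar f)=\si(f)^{-1}$ for $f\ne\bar f$, and $\si(f)^2\in H$ for $f=\bar f$. Given such a section, put
\begin{equation}
\label{Eq:Data}
\begin{gathered}
H_f=H\cap\si(f)H\si(f)^{-1},\qquad \theta_f=\si(f)\si(\bar f)\in H,\\
\iota_f(h)=\si(f)^{-1}h\si(f)\quad(h\in H_f).
\end{gathered}
\end{equation}

\begin{lem}
\label{Lem:Sect}
Normalised sections exist. Each of them has the following properties.
\begin{enumerate}
\item[(a)] The map $\iota_f$ is an isomorphism of $H_f$ onto $H_{\bar f}$, and $\iota_{\bar f}=\iota_f^{-1}$ for $f\neq\bar f$.
\item[(b)] For $a,b,a',b'\in H$, we have $a\si(f)b=a'\si(f)b'$ if and only if $(a',b')=(ah,\iota_f(h)^{-1}b)$ for some $h\in H_f$.
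\end{enumerate}
\end{lem}

\begin{proof}
For existence, only the case $f=\bar f\neq e$ needs comment. If $g\in f$, then $g^{-1}=agb$ with $a,b\in H$, so $(ga)^2=b^{-1}a\in H$, and we take $\si(f)=ga$. Since $\si(\bar f)=\si(f)^{-1}\theta_f$, we have $H_{\bar f}=H\cap\si(f)^{-1}H\si(f)$, which gives (a). The equation in (b) says that $h=a^{-1}a'$ satisfies $\si(f)^{-1}h\si(f)=b\,(b')^{-1}$, which gives (b).
\end{proof}

\section{Presentations from transitive actions}

\subsection{The result}
Suppose that $G$ acts transitively on a set, let $H$ be the stabiliser of a point, and let $E=H\bs G/H$. Fix a normalised section $\si$, an orientation $E_+$, and a total order $\le$ on $E-\{e\}$. For each $f$ choose a left transversal $P_f$ of $H_f$ in $H$. By Lemma~\ref{Lem:Sect}(b), every $g\in G$ has a unique expression
\[
g=\rho_g\,\si(C(g))\,\lambda_g\qquad(\rho_g\in P_{C(g)},\ \lambda_g\in H).
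\]
For $f,f'\in E$, let $Q_{f,f'}$ be a set of representatives for $H_f\bs H/H_{f'}$. Let $F$ be the free group on symbols $x_f$, $f\in E_+-\{e\}$, and put $x_e=1$ and $x_f=x_{\bar f}^{-1}$ for $f\notin E_+$.

\begin{te}[{\cite[Theorem~2.1]{BM}}]
\label{Thm:Pres}
Let $\Gamma$ be the quotient of $H\ast F$ by the relations
\begin{align}
h\,x_f&=x_f\,\iota_f(h)&&(f\in E_+-\{e\},\ h\in H_f),\tag{I}\\
x_f\,q\,x_{f'}&=\rho_g\,x_{C(g)}\,\lambda_g&&(f,f'\in E-\{e\},\ \bar f\le f',\ q\in Q_{\bar f,f'}),\tag{II}
\end{align}
where $g=\si(f)q\si(f')$. Then $h\mapsto h$, $x_f\mapsto\si(f)$ defines an isomorphism $\pi:\Gamma\to G$.
\end{te}

\subsection{Proof of Theorem~\ref{Thm:Pres}}
The relations hold in $G$, so $\pi$ is a homomorphism. We construct its inverse, using the same letters for elements of $H\ast F$ and for their images in $\Gamma$.

Relation (I) holds in $\Gamma$ for every $f\in E$. This is trivial for $f=e$, and for $f\notin E_+$ it is a rearrangement of the relation $\iota_f(h)x_{\bar f}=x_{\bar f}h$. By Lemma~\ref{Lem:Sect}(b), the map
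\[
s:G\to\Gamma,\qquad s(a\si(f)b)=a\,x_f\,b\qquad(a,b\in H,\ f\in E)
\]
is therefore well defined. It satisfies $s(1)=1$ and
\begin{equation}
\label{Eq:Equiv}
s(agb)=a\,s(g)\,b\qquad(a,b\in H,\ g\in G),
\end{equation}
and (II) reads $x_fqx_{f'}=s(\si(f)q\si(f'))$. It suffices to prove that
\begin{equation}
\label{Eq:Mult}
s(g)s(g')=s(gg')\qquad(g,g'\in G),
\end{equation}
for then $s$ and $\pi$ are homomorphisms which are inverse to each other on generators. If $g$ or $g'$ lies in $H$, then \eqref{Eq:Mult} follows from \eqref{Eq:Equiv}. So let $g=a\si(f)b$ and $g'=a'\si(f')b'$ with $f,f'\ne e$.

Assume first that $\bar f\le f'$. Since $H_{\bar f}=\iota_f(H_f)$, we can write $ba'=\iota_f(u)\,q\,v$ with $u\in H_f$, $q\in Q_{\bar f,f'}$, and $v\in H_{f'}$. Using in turn (I), (II) with \eqref{Eq:Equiv}, and the definition of the maps $\iota$, we get
\[
s(g)s(g')=au\cdot x_fqx_{f'}\cdot\iota_{f'}(v)b'
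=s\big(au\cdot\si(f)q\si(f')\cdot\iota_{f'}(v)b'\big)=s(gg').
\]
This case includes $g'=g^{-1}$, where $\bar f=f'$. Hence $s(g^{-1})=s(g)^{-1}$ for all $g\in G$.

If $\bar f>f'$, the pair $((g')^{-1},g^{-1})$ falls under the first case. Thus $s(g')^{-1}s(g)^{-1}=s(gg')^{-1}$, which is \eqref{Eq:Mult}.\qed

{\footnotesize
\begin{rem}
In \cite{BM} it is also required that $1\in P_f$, that $1\in Q_{f,f'}$, and that $Q_{f',f}=Q_{f,f'}^{-1}$ for $f\ne f'$. The proof shows that these conditions may be dropped.
\end{rem}}

\section{The extension problem for polygroups}

\subsection{Extensions}
From now on, $H$ is a group and $E$ is a polygroup. An \emph{extension of $E$ by $H$} is a triple $(G,j,p)$, where $j:H\to G$ is a monomorphism of groups and $p:G\to E$ is a surjection inducing an isomorphism of polygroups $j(H)\bs G/j(H)\to E$. A morphism $(G,j,p)\to(G',j',p')$ is a group isomorphism $\varphi:G\to G'$ with $\varphi j=j'$ and $p'\varphi=p$. This defines a groupoid $\GEXT(E,H)$. We identify $H$ with $j(H)$, and $E$ with $H\bs G/H$. By \S\ref{Subsec:Poly}, the latter identification respects $e$ and the involution, so Lemma~\ref{Lem:Sect} applies to every extension.

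\subsection{Factor systems and their groups}
A \emph{graph of groups} on $(E,H)$ consists of subgroups $H_f\le H$, isomorphisms $\iota_f:H_f\to H_{\bar f}$, and elements $\theta_f\in H_f$, for $f\in E$, such that
\begin{itemize}
\item $H_e=H$, $\iota_e=1_H$, and $\theta_e=1$;
\item if $f\ne\bar f$, then $\iota_{\bar f}=\iota_f^{-1}$ and $\theta_f=1$;
\item if $f=\bar f$, then $\iota_f(\theta_f)=\theta_f$ and $\iota_f^2(h)=\theta_f^{-1}h\theta_f$ for $h\in H_f$.
\end{itemize}
Given these data, let $\fG$ be the set of classes $[a,f,b]$ of triples in $H\times E\times H$ under the equivalence relation
\begin{equation}
\label{Eq:Sim}
(a,f,b)\sim(ah,f,\iota_f(h)^{-1}b)\qquad(h\in H_f).
\end{equation}
The rule $h[a,f,b]h'=[ha,f,bh']$ defines commuting left and right actions of $H$ on $\fG$. Put $\eps[a,f,b]=f$ and $\wt f=[1,f,1]$, and for $h\in H$ put $\wt h=[h,e,1]=[1,e,h]$.

\begin{de}
\label{Def:FS}
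A \emph{factor system} $\fH$ is a graph of groups together with a map $\alpha:E\times H\times E\to\fG$ satisfying the following conditions, for all values of the variables.
\begin{enumerate}
\item[(F1)] $\alpha(e,h,f)=[h,f,1]$ and $\alpha(f,h,e)=[1,f,h]$.
\item[(F2)] $\alpha(f,1,\bar f)=\wt{\theta_f}$.
\item[(F3)] If $\alpha(f,h,f')=[u,k,u']$ and $\alpha(f',h',f'')=[v,l,v']$, then
\[
u\,\alpha(k,u'h',f'')=\alpha(f,hv,l)\,v'.
\]
\item[(F4)] $f\circ f'=\{\eps(\alpha(f,h,f')):h\in H\}$.
\end{enumerate}
\end{de}

{\footnotesize
\begin{rem}
\label{Rem:Dict}
These are exactly the objects of the category $\GFS(E,H)$ of \cite{BM}, in different notation. There, an element $\fg\in\fG$ is written as a triple $(\eps(\fg),\rho(\fg),\lambda(\fg))$, where $\rho(\fg)$ is a left coset in $H$ and $\lambda(\fg):\rho(\fg)\to H$ is a map. The dictionary is
\[
\fg=[a,f,b]\iff f=\eps(\fg),\ \ a\in\rho(\fg),\ \ b=\lambda(\fg)(a).
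\]
Consequently $a\fg b=(\eps(\fg),\,a\rho(\fg),\,ax\mapsto\lambda(\fg)(x)b)$. Axioms (i) and (ii) for a \emph{group-like graph of groups} \cite[Definition~8.2]{BM} become (F1), axiom (iii) becomes (F2), and axiom (iv) becomes $\alpha(f,hv,l)=u\,\alpha(k,u'h',f'')\,(v')^{-1}$, which is (F3). Condition (F4) is the compatibility with $\circ$ imposed in \cite[\S8.5]{BM}.
\end{rem}}

\begin{pr}
\label{Prop:Group}
For every factor system $\fH$, the formula
\begin{equation}
\label{Eq:Prod}
[a,f,b]\bullet[a',f',b']=a\,\alpha(f,ba',f')\,b'
\end{equation}
makes $\fG$ a group, and $\delta(\fH):=(\fG,\,h\mapsto\wt h,\,\eps)$ is an extension of $E$ by $H$.
\end{pr}

\begin{proof}
For \emph{triples} $x=(a,f,b)$ and $y=(a',f',b')$, let $x*y\in\fG$ denote the right-hand side of \eqref{Eq:Prod}. We claim that, for all triples $x,y,z,w,w'$,
\begin{equation}
\label{Eq:Key}
[w]=x*y\ \text{ and }\ [w']=y*z\quad\Longrightarrow\quad w*z=x*w'.
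\end{equation}
Let $z=(a'',f'',b'')$, put $h=ba'$ and $h'=b'a''$, and write $w=(au,k,u'b')$ and $w'=(a'v,l,v'b'')$. The hypotheses of \eqref{Eq:Key} are then those of (F3), and
\[
w*z=a\cdot u\,\alpha(k,u'h',f'')\cdot b''=a\cdot\alpha(f,hv,l)\,v'\cdot b''=x*w',
\]
as claimed.

By (F1), the triple $o=(1,e,1)$ satisfies $o*x=[x]=x*o$. For $y=o$, therefore, \eqref{Eq:Key} says that $w*z=x*w'$ whenever $w\sim x$ and $z\sim w'$. So $\bullet$ is well defined, and has identity element $[o]$. For general $y$, \eqref{Eq:Key} now says that $\bullet$ is associative. By (F2), $[b^{-1},\bar f,\theta_f^{-1}a^{-1}]$ is a right inverse of $[a,f,b]$. Hence $\fG$ is a group.

From \eqref{Eq:Prod} and (F1) we read off
\begin{equation}
\label{Eq:Read}
\wt h\bullet\fg=h\fg,\qquad\fg\bullet\wt h=\fg h,\qquad\wt f\bullet\wt h\bullet\wt{f'}=\alpha(f,h,f').
\end{equation}
Thus $h\mapsto\wt h$ is a homomorphism, injective by \eqref{Eq:Sim}, and the double cosets of its image are the fibres of $\eps$. By (F4) and the last equation in \eqref{Eq:Read}, the induced bijection onto $E$ preserves $\circ$.
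\end{proof}

\subsection{The factor system of a section}
Let $\si$ be a normalised section of an extension $G$. The data \eqref{Eq:Data} form a graph of groups, by Lemma~\ref{Lem:Sect}(a) and because $\theta_f=\si(f)^2$ commutes with $\si(f)$ when $f=\bar f$. By Lemma~\ref{Lem:Sect}(b), the map
\[
\ev_\si:\fG\to G,\qquad[a,f,b]\mapsto a\si(f)b
\]
is a well-defined bijection, and it commutes with both actions of $H$. Define $\alpha$ by
\[
\ev_\si(\alpha(f,h,f'))=\si(f)h\si(f'),
\]
and denote the resulting collection of data by $\fH(\si)$.

\begin{lem}
\label{Lem:Eval}
\begin{enumerate}
\item[(a)] $\fH(\si)$ is a factor system, and $\ev_\si:\delta(\fH(\si))\to G$ is an isomorphism of extensions.
\item[(b)] For any factor system $\fH$, the map $f\mapsto\wt f$ is a normalised section of $\delta(\fH)$ whose factor system is $\fH$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Apply $\ev_\si$ to the axioms. Then (F1) and (F2) reduce to $\si(e)=1$ and the definition of $\theta_f$. Both sides of the equation in (F3) become $\si(f)h\si(f')h'\si(f'')$, and (F4) is the definition of $\circ$ in $H\bs G/H$. The right-hand side of \eqref{Eq:Prod} is sent to $a\si(f)b\cdot a'\si(f')b'$, so $\ev_\si$ is multiplicative. It sends $\wt h$ to $h$, and the fibre of $\eps$ over $f$ to $H\si(f)H$.

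(b) We have $\wt e=[o]$ and $\wt f\bullet\wt{\bar f}=\wt{\theta_f}$. So the section is normalised, and it gives back the elements $\theta_f$. By \eqref{Eq:Sim}, $h\wt f=\wt fh'$ holds precisely when $h\in H_f$ and $h'=\iota_f(h)$, so it gives back $H_f$ and $\iota_f$. Its evaluation map is then the identity, and by \eqref{Eq:Read} it gives back $\alpha$.
\end{proof}

\subsection{Morphisms of factor systems}
The next definition is \cite[Definition~8.11]{BM}, translated by means of Remark~\ref{Rem:Dict}. The data belonging to $\fH'$ carry a prime.

\begin{de}
A \emph{morphism} $\fH\to\fH'$ is a pair of families $c=(c_f)_{f\in E}$ and $d=(d_f)_{f\in E}$ of elements of $H$ satisfying the following conditions.
\begin{enumerate}
\item[(M1)] $c_e=d_e=1$; $\ d_f=c_{\bar f}^{-1}$ if $f\ne\bar f$; $\ d_fc_f\in H_f$ if $f=\bar f$.
\item[(M2)] $H'_f=c_fH_fc_f^{-1}$, and $\iota'_f(c_fhc_f^{-1})=d_f^{-1}\iota_f(h)d_f$ for $h\in H_f$. If $f=\bar f$, then $\theta'_f=c_f\theta_f\iota_f(d_fc_f)d_f$.
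\item[(M3)] If $\alpha(f,h,f')=[a,k,b]$, then
\[
\alpha'(f,\,d_f^{-1}hc_{f'}^{-1},\,f')=[c_fac_k^{-1},\,k,\,d_k^{-1}bd_{f'}]'.
\]
\end{enumerate}
Morphisms are composed by $(c',d')\circ(c,d)=((c'_fc_f)_f,(d_fd'_f)_f)$. The resulting groupoid is denoted by $\GFS(E,H)$.
\end{de}

\begin{lem}
\label{Lem:Change}
Let $\si$ be a normalised section of an extension $G$, and let $\fH=\fH(\si)$.
\begin{enumerate}
\item[(a)] The normalised sections of $G$ are the maps $\tau(f)=c_f\si(f)d_f$ with $(c,d)$ satisfying {\rm(M1)}.
\item[(b)] Such a pair $(c,d)$ is a morphism $\fH\to\fH'$ if and only if $\fH'=\fH(\tau)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If $f=\bar f$ and $\tau(f)=c_f\si(f)d_f$, then
\begin{equation}
\label{Eq:Square}
\tau(f)^2=c_f\theta_f\cdot\si(f)^{-1}(d_fc_f)\si(f)\cdot d_f,
\end{equation}
which lies in $H$ exactly when $d_fc_f\in H_f$. If $f\ne\bar f$, the equations $c_{\bar f}=d_f^{-1}$ and $d_{\bar f}=c_f^{-1}$ give $\tau(\bar f)=\tau(f)^{-1}$. So (M1) makes $\tau$ normalised. Conversely, given a normalised $\tau$, choose $c_f,d_f$ with $\tau(f)=c_f\si(f)d_f$ for $f$ in an orientation $E_+$, taking $c_e=d_e=1$. Define the remaining values by the two equations just used. Then $\tau(f)=c_f\si(f)d_f$ for all $f$, and (M1) holds by \eqref{Eq:Square}.

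(b) Substituting $\tau$ for $\si$ in \eqref{Eq:Data}, and using \eqref{Eq:Square}, gives (M2). If $\si(f)h\si(f')=a\si(k)b$, then
\[
\tau(f)\cdot d_f^{-1}hc_{f'}^{-1}\cdot\tau(f')=c_f\,a\si(k)b\,d_{f'}=c_fac_k^{-1}\cdot\tau(k)\cdot d_k^{-1}bd_{f'},
\]
which gives (M3). So $(c,d)$ is a morphism $\fH\to\fH(\tau)$. The converse holds because (M2) and (M3) determine $\fH'$ in terms of $\fH$ and $(c,d)$.
\end{proof}

{\footnotesize
\begin{rem}
Lemmas~\ref{Lem:Eval}(b) and~\ref{Lem:Change} also show why $\GFS(E,H)$ is a groupoid. Changes of section can be composed and reversed, and both operations preserve the first two conditions of (M1); by \eqref{Eq:Square}, the third holds whenever the new section is normalised.
\end{rem}}

\subsection{The classification}

\begin{te}[{\cite[Theorem~8.12]{BM}}]
\label{Thm:Ext}
The assignment $\fH\mapsto\delta(\fH)$ extends to a full and essentially surjective functor
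\[
\delta:\GFS(E,H)\longrightarrow\GEXT(E,H).
\]
It therefore induces a bijection between isomorphism classes of factor systems and isomorphism classes of extensions of $E$ by $H$.
\end{te}

\begin{proof}
Let $(c,d):\fH\to\fH'$ be a morphism. By Lemmas~\ref{Lem:Eval}(b) and~\ref{Lem:Change}, $\tau(f)=c_f\wt fd_f$ is a normalised section of $\delta(\fH)$ with $\fH(\tau)=\fH'$. By Lemma~\ref{Lem:Eval}(a), $\ev_\tau:\delta(\fH')\to\delta(\fH)$ is an isomorphism of extensions, and we put $\delta(c,d)=\ev_\tau^{-1}$. Explicitly,
\[
\delta(c,d)[a,f,b]=[ac_f^{-1},\,f,\,d_f^{-1}b]'.
\]
This formula shows that $\delta$ preserves identities and composition, and that it is the functor defined in \cite{BM}.

To see that $\delta$ is full, let $\varphi:\delta(\fH)\to\delta(\fH')$ be an isomorphism of extensions, and put $\tau(f)=\varphi^{-1}([1,f,1]')$. As $\varphi$ fixes $H$ pointwise and commutes with the projections to $E$, Lemma~\ref{Lem:Eval}(b) shows that $\tau$ is a normalised section with $\fH(\tau)=\fH'$. Moreover, $\ev_\tau=\varphi^{-1}$. By Lemma~\ref{Lem:Change}, $\tau(f)=c_f\wt fd_f$ for some morphism $(c,d):\fH\to\fH'$, and then $\delta(c,d)=\varphi$.

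Finally, every extension $G$ has a normalised section $\si$ by Lemma~\ref{Lem:Sect}, and $G\cong\delta(\fH(\si))$ by Lemma~\ref{Lem:Eval}(a). So $\delta$ is essentially surjective. On isomorphism classes of the two groupoids, fullness gives injectivity and essential surjectivity gives surjectivity.
\end{proof}

\end{document}
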